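\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\jj}{\mathfrak j}
\newcommand{\Pa}{\mathcal P_{\mathrm{I/II}}}
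\newcommand{\Pb}{\mathcal P'_{\mathrm{II/III}}}
\newcommand{\Supp}{\operatorname{Supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Complex GMC on phase boundaries: a short proof]
{A short proof of convergence for complex Gaussian Multiplicative Chaos on phase boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_\gep$ be a mollification of a log-correlated Gaussian field on $\bbR^d$ and let
$\gamma=\alpha+i\beta$. Lacoin proved that $e^{\gamma X_\gep}\dd x$, suitably normalized,
converges on the two boundaries of the glassy phase. When $\alpha>\beta>0$ and
$\alpha+\beta=\sqrt{2d}$, it converges in $L^p$ for $p<\sqrt{2d}/\alpha$. When
$\beta\ge\alpha=\sqrt{d/2}$, it converges in law to a white noise whose intensity is a
critical chaos. We give short proofs of both theorems under the original assumptions. They
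rest on two inequalities. The first bounds the quadratic variation of the chaos over an
arbitrary set of scales. The second, obtained by one Gaussian integration by parts, shows
that a microscopic perturbation of a complex field does not affect its exponential. It lets
us identify the limiting variance from just two facts about the critical chaos: it exists
and it has no atoms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d\ge1$ and consider a centered Gaussian field $X$ on $\bbR^d$ with covariance
\begin{equation}\label{logform}
K(x,y)=\log\frac1{|x-y|}+L(x,y),\qquad L \text{ continuous on }\bbR^{2d}.
\end{equation}
For $\gamma=\alpha+i\beta\in\bbC$, the complex Gaussian Multiplicative Chaos (GMC) is the
formal object $e^{\gamma X(x)}\dd x$. As $X$ has no pointwise values, one exponentiates an
approximation of $X$ and looks for a limit, following Kahane's treatment of real $\gamma$
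\cite{Kah}. This paper gives new proofs of the two main theorems of \cite{Lac}, which
describe that limit on phase boundaries. We begin with the setup.

\subsection{The mollified field}
The field is a Gaussian process $\langle X,\varphi\rangle$ indexed by
$\varphi\in C_c(\bbR^d)$. A mollifier is a smooth probability density $\theta$ supported in
the unit ball. We set $\theta_\gep=\gep^{-d}\theta(\cdot/\gep)$ and let $X_\gep$ be the
continuous version of $x\mapsto\langle X,\theta_\gep(x-\cdot)\rangle$. If $Z$ is a complex
random variable whose real and imaginary parts are centered and jointly Gaussian, its Wick
exponential is
\[
\cE(Z):=e^{Z-\frac12\bbE[Z^2]}.
\]
We study, for complex valued $f\in C_c(\bbR^d)$, the limit as $\gep\to0$ of
\[
M^\gamma_\gep(f):=\int f(x)\,\cE(\gamma X_\gep(x))\dd x .
\]

\subsection{The assumption on $K$}
As in \cite{Lac}, we assume throughout that $K$ has an \emph{almost star-scale invariant
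part}, a notion which comes from \cite{JSW}. This means that
\begin{equation}\label{star}
K(x,y)=K_0(x,y)+K^\star(x-y),\qquad
K^\star(z)=\int_0^\infty(1-\eta_1e^{-\eta_2s})\,\kappa(e^sz)\dd s.
\end{equation}
Here $K_0$ is positive definite and H\"older continuous, $\eta_1\in[0,1]$ and $\eta_2>0$.
The function $\kappa$ is smooth, radial, nonnegative, positive definite and supported in the
unit ball, with $\kappa(0)=1$. We write $L(x):=L(x,x)$. Comparing \eqref{logform} with
\eqref{star} shows that for every $x$
\begin{equation}\label{defj}
K_0(x,x)-L(x)=\lim_{z\to0}\big(\log(1/|z|)-K^\star(z)\big)=:\jj .
\end{equation}

\subsection{The phase diagram and earlier work}
The parameter plane is divided into three phases, first found for complex polymers on trees
\cite{DES}. A related chaos, with independent real and imaginary parts, was studied in
\cite{LRV}. In the subcritical phase I, $M^\gamma_\gep$ converges in probability
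\cite{JSW,LacI}. In phase III, it converges in law after rescaling to a white noise with
random intensity \cite{LacIII}. Phase II is the glassy phase, and its boundaries with the
other two are the subject of \cite{Lac}.

The method of \cite{Lac}, which continues that of \cite{LacIII}, is to view
$M^\gamma_\gep(f)$ as the terminal value of a continuous martingale and to study its bracket.
On the boundary I/II, the bracket is bounded scale by scale with a fractional moment estimate
for the branching random walk, and the brackets of two approximations are then compared. The
boundary II/III is the harder case. There a law of large numbers for the bracket is proved on
a barrier event, by three successive replacements involving two intermediate scales. This
uses second moment estimates under the barrier, a bound on the maximum of the field, and the
$L^2$ convergence of the truncated critical chaos.

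The boundary I/II has also been treated by truncation, by Kolesko and Meiners \cite{KM} for
the branching random walk, and recently by Guo \cite[Appendix A]{Guo}, who stops a field on
the circle at a linear barrier.

\subsubsection*{The present contribution}
We keep the martingale framework of \cite{Lac,LacIII} and replace the analysis of the bracket
by two inequalities.

Proposition \ref{bracket} bounds the bracket accumulated over any set of scales, on both
boundaries and uniformly in $\gep$. Like \cite[Appendix D]{Lac} and \cite[Appendix B]{DRSV1},
it compares the field with a tree by Kahane's inequality. We make the comparison once, jointly
in scale and space and directly for the mollified field. What remains is a first moment
computation under a barrier, of a kind which is standard for branching random walks
\cite{Shi}. The theorem on the boundary I/II follows in a few lines.

Proposition \ref{compare} is the main simplification. It compares the Wick exponentials of
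two complex Gaussian fields, and it replaces all the barrier and second moment arguments in
the identification of the limit on the boundary II/III. Its closest antecedent is the
uniqueness theorem of Junnila and Saksman \cite[Theorem 1.1]{JS}, which concerns real fields
and convergence in law. The idea that a non-atomic chaos ignores a bounded change of
covariance near the diagonal is taken from there. The proof uses Gaussian interpolation and
integration by parts, the tools behind Kahane's inequality and the uniqueness argument of
\cite{RV}.

No result of \cite{Lac} is used. Besides textbook probability, we rely only on Kahane's
inequality and on Theorem \ref{critical}, which defines the measure appearing in the limit.

\section{Main results}

By symmetry we may take $\alpha,\beta\ge0$. The two theorems below are Theorems 2.1 and 2.5
of \cite{Lac}.

\subsection{The boundary between phases I and II}
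Set
\[
\Pa:=\{\alpha+i\beta\ :\ \alpha>\beta>0,\ \alpha+\beta=\sqrt{2d}\}.
\]

\begin{theorem}\label{thmone}
Let $\gamma\in\Pa$ and $f\in C_c(\bbR^d)$. There is a random variable $M^\gamma_\infty(f)$,
not depending on $\theta$, such that $M^\gamma_\gep(f)\to M^\gamma_\infty(f)$ in $L^p$ as
$\gep\to0$, for every $p\in[1,\sqrt{2d}/\alpha)$.
\end{theorem}

\subsection{The boundary between phases II and III, and the triple point}
Set
\[
\Pb:=\{\sqrt{d/2}+i\beta\ :\ \beta\ge\sqrt{d/2}\}.
\]
The triple point is the one with $|\gamma|^2=d$. The \emph{critical GMC} is the random measure
\begin{equation}\label{defcrit}
M':=\lim_{\gep\to0}\sqrt{\tfrac\pi2\log(1/\gep)}\;M^{\sqrt{2d}}_\gep
\end{equation}
(see Theorem \ref{critical}). Let $\mathfrak M^\gamma=\mathfrak W_1+i\mathfrak W_2$ where,
given $X$, $\mathfrak W_1$ and $\mathfrak W_2$ are independent real Gaussian white noises
with intensity $e^{|\gamma|^2L(x)}M'(\mathrm dx)$. Let $\Sigma_{d-1}$ be the area of the unit
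sphere of $\bbR^d$, let
$\ell_\theta(z):=-\iint\log|z+z_1-z_2|\,\theta(z_1)\theta(z_2)\dd z_1\dd z_2$, and define
$v=v(\gep,\theta,\gamma)>0$ by
\begin{equation}\label{defv}
v^2:=\begin{cases}
(2\pi\log(1/\gep))^{-1/2}\,\gep^{d-|\gamma|^2}\int e^{|\gamma|^2\ell_\theta(z)}\dd z
&\text{if }|\gamma|^2>d,\\[3pt]
\Sigma_{d-1}\big(\frac2\pi\log(1/\gep)\big)^{1/2}&\text{if }|\gamma|^2=d.
\end{cases}
\end{equation}

\begin{theorem}\label{thmtwo}
Let $\gamma\in\Pb$. As $\gep\to0$, $(X,M^\gamma_\gep/v)$ converges in law to
$(X,\mathfrak M^\gamma)$, in the sense of finite dimensional marginals. More precisely, for
every $f\in C_c(\bbR^d)$ and every bounded $X$-measurable variable $H$,
\begin{equation}\label{stable}
\lim_{\gep\to0}\bbE\Big[He^{i\Re M^\gamma_\gep(f)/v}\Big]
=\bbE\Big[He^{-\frac12M'(e^{|\gamma|^2L}|f|^2)}\Big].
\end{equation}
\end{theorem}

Since $f$ is complex valued and $M^\gamma_\gep$ is linear, \eqref{stable} with
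$H=e^{i\langle X,\varphi\rangle}$ gives the convergence of all joint characteristic
functions. So only \eqref{stable} needs a proof. Convergence in Sobolev spaces is addressed
in Remark \ref{sobolev}. We do not revisit the transfer to other kernels carried out in
\cite[Appendix C]{Lac}.

\section{The martingale approximation for GMC}\label{secmart}

From now on we write
\[
a:=\sqrt{2d},\qquad \sigma:=\log(1/\gep),\qquad \hat t:=t\wedge\sigma .
\]

\subsection{The martingale decomposition of $X$}
For $t\ge0$, define $t'\in[t,t+\eta_1/\eta_2]$ by
$\int_0^{t'}(1-\eta_1e^{-\eta_2s})\dd s=t$, and set
\[
Q_t(z):=\kappa(e^{t'}z),\qquad K^\star_t:=\int_0^tQ_s\dd s,\qquad
K_t(x,y):=K_0(x,y)+K_t^\star(x-y).
\]
Let $(X_t(x))_{t\ge0,x\in\bbR^d}$ be a continuous centered Gaussian field with covariance
$K_{s\wedge t}(x,y)$, and let $(\cF_t)$ be its filtration. As $K^\star_t\uparrow K^\star$, the
$L^2$ limits $\lim_t\int X_t\varphi$ define a field with covariance $K$. Both theorems depend
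only on the law of $X$, so we take $X$ to be this field. We set
\[
\mu_t(\mathrm dx):=\sqrt{\pi t/2}\;\cE(aX_t(x))\dd x .
\]
The next result is due to \cite{DRSV1,DRSV2,JS}. Under assumption \eqref{star} it is proved
in \cite[Theorems 1.3, 1.7, 1.8 and Section 5]{LacCrit}.

\begin{theorema}\label{critical}
There is a locally finite random measure $M'$, almost surely without atoms, such that
\eqref{defcrit} and $\lim_{t\to\infty}\mu_t=M'$ both hold in probability for the vague
topology.
\end{theorema}

Let $X_{t,\gep}:=\theta_\gep*X_t$. Its covariance is
$K_{t,\gep}(x,y)=K_{0,\gep}(x,y)+K^\star_{t,\gep}(x-y)$, where $K_{0,\gep}$ is $K_0$ mollified
in both variables and
\[
K^\star_{t,\gep}=\int_0^tQ_{s,\gep}\dd s,\qquad
Q_{t,\gep}:=Q_t*\theta_\gep*\theta_\gep(-\,\cdot).
\]
We allow $\gep=0$, which means no mollification and $\sigma=\infty$. Set
\[
m_{t,\gep}(x):=f(x)\,\cE(\gamma X_{t,\gep}(x)),\qquad M_{t,\gep}:=\int m_{t,\gep}(x)\dd x .
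\]
Then $M=(M_{t,\gep})_{t\ge0}$ is a continuous martingale, and
\begin{equation}\label{ltwo}
\bbE|M_{t,\gep}|^2=\iint f(x)\overline{f(y)}e^{|\gamma|^2K_{t,\gep}(x,y)}\dd x\dd y
\le Ce^{|\gamma|^2t}.
\end{equation}
For $\gep>0$ we have $M_{t,\gep}=\bbE[M^\gamma_\gep(f)\,|\,\cF_t]$, which tends to
$M^\gamma_\gep(f)$ in $L^2$ as $t\to\infty$. By It\^o's formula and Fubini's theorem,
\begin{equation}\label{AB}
\begin{split}
A_{t,\gep}&:=\tfrac{\mathrm d}{\mathrm dt}\langle M,\overline M\rangle_t
=|\gamma|^2\iint Q_{t,\gep}(z)\,m_{t,\gep}(x)\overline{m_{t,\gep}(x+z)}\dd x\dd z,\\
B_{t,\gep}&:=\tfrac{\mathrm d}{\mathrm dt}\langle M,M\rangle_t
=\gamma^2\iint Q_{t,\gep}(z)\,m_{t,\gep}(x)m_{t,\gep}(x+z)\dd x\dd z .
\end{split}
\end{equation}
Since $\langle M,\overline M\rangle=\langle\Re M\rangle+\langle\Im M\rangle$, we have
\begin{equation}\label{realpart}
0\le\tfrac{\mathrm d}{\mathrm dt}\langle\Re M\rangle_t
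=\tfrac12(A_{t,\gep}+\Re B_{t,\gep})\le A_{t,\gep}.
\end{equation}

\subsection{Estimates on the covariance kernels}
The definition gives $Q_t(0)=1$ and
\begin{equation}\label{Q}
|\nabla Q_t|\le Ce^t,\qquad 0\le Q_{t,\gep}(z)\le\ind_{\{|z|\le e^{-t}+2\gep\}},\qquad
\int Q_{t,\gep}\le Ce^{-dt}.
\end{equation}

\begin{lemma}\label{cov}
For $t\ge0$, $\gep\in[0,1)$ and $z\in\bbR^d$, we have
$\big|K^\star_{t,\gep}(z)-\hat t\wedge\log_+(1/|z|)\big|\le C$.
\end{lemma}

\begin{proof}
Let $u=\sigma\wedge\log_+(1/|z|)$. The case $u=\infty$ is trivial. Otherwise it is enough to
prove $|Q_{s,\gep}(z)-\ind_{\{s<u\}}|\le Ce^{-|s-u|}$ and to integrate in $s$. For $s<u$,
\eqref{Q} gives $1-Q_{s,\gep}(z)\le Ce^s(|z|+2\gep)\le Ce^{s-u}$. Now let $s\ge u$, and note
that $e^{-u}\le|z|\vee\gep$. If $|z|\le4\gep$, then
$Q_{s,\gep}(z)\le\|\theta_\gep\|_\infty\int Q_s\le Ce^{d(u-s)}$. If $|z|>4\gep$, then
$Q_{s,\gep}(z)=0$ as soon as $s>u+\log2$.
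\end{proof}

\subsection{A central limit theorem with random variance}
The following standard fact is a variant of \cite[Theorem 3.6]{Lac}. We include the classical
exponential martingale argument, which in discrete time goes back to McLeish \cite{McL}.

\begin{lemma}\label{clt}
Let $N^\gep$ be continuous real $(\cF_t)$-martingales, each bounded in $L^2$. Assume that, as
$\gep\to0$, $N^\gep_r\to0$ in $L^2$ for every fixed $r$, and
$\langle N^\gep\rangle_\infty\to\cZ<\infty$ in probability. Then
$\bbE[He^{iN^\gep_\infty}]\to\bbE[He^{-\cZ/2}]$ for every bounded $\cF_\infty$-measurable $H$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and let $T$ be the first time at which $\langle N^\gep\rangle$ reaches
$\lambda$. The martingale
$E^\gep_t=\exp(iN^\gep_{t\wedge T}+\frac12\langle N^\gep\rangle_{t\wedge T})$ is bounded by
$e^{\lambda/2}$, and $E^\gep_r\to1$ in probability for fixed $r$. Hence
$\bbE[GE^\gep_\infty]\to\bbE[G]$ for $G\in L^1(\cF_r)$, and by density for
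$G\in L^1(\cF_\infty)$. Take $G=He^{-(\cZ\wedge\lambda)/2}$. As
$\langle N^\gep\rangle_T\to\cZ\wedge\lambda$ in probability, we get
$\bbE[He^{iN^\gep_T}]\to\bbE[He^{-(\cZ\wedge\lambda)/2}]$. Finally
$\limsup_\gep\bbP[T<\infty]\le\bbP[\cZ\ge\lambda]$, and we let $\lambda\to\infty$.
\end{proof}

\subsection{Organization of the paper}
Section \ref{secone} contains the bound on the bracket and the proof of Theorem \ref{thmone}.
Section \ref{seccomp} contains the comparison inequality, and Section \ref{sectwo} the proof
of Theorem \ref{thmtwo}. The deterministic computation behind \eqref{defv} is in Appendix
\ref{appv}.

\subsubsection*{A comment on notation}
Constants $C$ may vary from line to line. They may depend on $K$, $\theta$, $\gamma$, $f$ and
$p$, but not on $t$ or $\gep$. For a compact set $D$, we let $D'$ denote its closed
$1$-neighborhood.

\section{A bound on the bracket and the proof of Theorem \ref{thmone}}\label{secone}

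\subsection{The bound}
Set $c:=\beta^2-(a-\alpha)^2$. Thus $c=0$ on $\Pa$ and $c=|\gamma|^2-d\ge0$ on $\Pb$. Define
\[
h_\gep(t):=\hat t^{\,-\zeta}e^{c\hat t-d(t-\hat t)},\qquad
\zeta:=\begin{cases}3/2&\text{if }\gamma\in\Pa,\\ 1/2&\text{if }\gamma\in\Pb.\end{cases}
\]

\begin{proposition}\label{bracket}
Let $\gamma\in\Pa\cup\Pb$ and $0<p<a/\alpha$. There is a constant $C$ such that for every
$\gep\in[0,1)$ and every Borel set $I\subset(0,\infty)$,
\[
\bbE\Big[\Big(\int_IA_{t,\gep}\dd t\Big)^{p/2}\Big]\le C\Big(\int_Ih_\gep(t)\dd t\Big)^{p/2}.
\]
\end{proposition}

\begin{proof}
We may assume that $0<\int_Ih_\gep<\infty$ and, by monotone convergence, that $I$ is bounded.
Let $b:=2\alpha$. Then $b>a$ on $\Pa$ and $b=a$ on $\Pb$, and $p/2<a/b\le1$.

We have
$|m_{t,\gep}(x)|^2=|f(x)|^2e^{|\gamma|^2K_{t,\gep}(x,x)}\cE(bX_{t,\gep}(x))$. The
Cauchy--Schwarz inequality in $x$, \eqref{Q} and Lemma \ref{cov} therefore give
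\begin{equation}\label{pathwise}
A_{t,\gep}\le C\|f\|^2_\infty\,e^{|\gamma|^2\hat t-dt}\int_{\Supp f}\cE(bX_{t,\gep}(x))\dd x .
\end{equation}
Cover $\Supp f$ with finitely many unit cubes. As $u\mapsto u^{p/2}$ is subadditive, it
suffices to treat one of them, say $[0,1)^d$.

\medskip\noindent\emph{Step 1: Comparison with a tree.}
Attach independent Brownian motions to the dyadic subcubes of $[0,1)^d$. Let $S_0=0$ and, for
$t\in[(n-1)\log2,n\log2]$, let $S_t(x)$ follow the increments of the motion attached to the
cube of side $2^{-n}$ containing $x$. Each $S_\cdot(x)$ is a standard Brownian motion, and
$\bbE[S_s(x)S_t(y)]\le s\wedge t\wedge\log(\sqrt d/|x-y|)$. By Lemma \ref{cov} there is a
constant $C_0$ such that
\begin{equation}\label{covdom}
\bbE[S_{\hat s}(x)S_{\hat t}(y)]\le\bbE[X_{s,\gep}(x)X_{t,\gep}(y)]+C_0 .
\end{equation}
Kahane's inequality \cite{Kah} states that if two centered real Gaussian fields satisfy
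$\operatorname{Cov}Y_1\le\operatorname{Cov}Y_2$ pointwise, then
$\bbE F(\int\cE(Y_2)\dd w)\le\bbE F(\int\cE(Y_1)\dd w)$ for every finite measure $w$ and every
concave $F:\bbR_+\to\bbR_+$. We use it on $I\times[0,1)^d$ with $F(u)=u^{p/2}$ and
\[
Y_1=bS_{\hat t}(x),\qquad Y_2=b(X_{t,\gep}(x)+\mathcal N),\qquad
\mathrm dw=e^{|\gamma|^2\hat t-dt}\dd t\dd x,
\]
where $\mathcal N$ is an independent centered Gaussian of variance $C_0$. (The index set
splits into finitely many pieces on which both fields are H\"older continuous.) The variable
$\mathcal N$ only contributes the constant factor $\bbE[\cE(b\mathcal N)^{p/2}]$.

Since $|\gamma|^2-d-(b-a)^2/2=c$, we have $\int\cE(Y_1)\dd w=\cJ\int_Ih_\gep$, where
\[
\cJ:=\frac{\int_Ih_\gep(t)\,\hat t^{\,\zeta}J_{\hat t}\dd t}{\int_Ih_\gep(t)\dd t},\qquad
J_t:=e^{dt}\int_{[0,1)^d}e^{b(S_t(x)-at)}\dd x .
\]
It remains to show that $\bbE[\cJ^{p/2}]\le C$.

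\medskip\noindent\emph{Step 2: A first moment on the tree.}
For $q>0$, let $\cA_q$ be the event that $S_t(x)<at+q$ for all $t$ and $x$. The field $S_t$ is
constant on cubes of volume at least $2^{-d}e^{-dt}$. So if $\cA_q$ fails, the positive mean
one martingale $\int\cE(aS_t(x))\dd x$ reaches $2^{-d}e^{aq}$. By Doob's inequality,
$\bbP[\cA_q^c]\le2^de^{-aq}$.

Next, write $e^{dt+b(S_t-at)}=\cE(aS_t)e^{(b-a)(S_t-at)}$. If $\omega$ is a standard Brownian
motion, Girsanov's theorem gives the first inequality in
\begin{equation}\label{firstmoment}
\bbE[J_t\ind_{\cA_q}]\le\bbE\big[e^{(b-a)\omega_t}\ind_{\{\max_{[0,t]}\omega<q\}}\big]
\le Cqe^{(b-a)q}\,t^{-\zeta}.
\end{equation}
The second follows from the reflection principle. If $b=a$, the middle term equals
$\bbP[|\omega_t|<q]\le qt^{-1/2}$. If $b>a$, we integrate $e^{(b-a)(q-y)}$ against the density
of $q-\omega_t$ on the event in question, which for $y>0$ is
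\[
(2\pi t)^{-1/2}e^{-(y-q)^2/2t}\big(1-e^{-2qy/t}\big)\le qy\,t^{-3/2}.
\]
By \eqref{firstmoment}, $\bbE[\cJ\ind_{\cA_q}]\le Cqe^{(b-a)q}$. Markov's inequality now gives
\[
\bbP[\cJ>e^{bq}]\le C(1+q)e^{-aq}\qquad\text{for all }q>0.
\]
This bounds $\bbE[\cJ^{p/2}]$, because $bp/2<a$.
\end{proof}

\subsection{Proof of Theorem \ref{thmone}}
Let $r\ge1$ and $0\le\gep\le e^{-r}$. Then $\int_r^\infty h_\gep\le3r^{-1/2}$, so Proposition
\ref{bracket} and the Burkholder--Davis--Gundy inequality give
\begin{equation}\label{tail}
\sup_{t\ge r}\|M_{t,\gep}-M_{r,\gep}\|_p\le Cr^{-1/4}.
\end{equation}
The case $\gep=0$ shows that $M_{t,0}$ converges in $L^p$. Its limit $M^\gamma_\infty(f)$ does
not involve $\theta$. Letting $t\to\infty$ in \eqref{tail}, we obtain
\[
\|M^\gamma_\gep(f)-M^\gamma_\infty(f)\|_p\le2Cr^{-1/4}+\|M_{r,\gep}-M_{r,0}\|_p .
\]
For fixed $r$, the continuity of $X_r$ and $K_r$ implies that $M_{r,\gep}\to M_{r,0}$ almost
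surely as $\gep\to0$. The convergence holds in $L^p$ by \eqref{ltwo}, since $p<2$. Let
$\gep\to0$ and then $r\to\infty$. \qed

\section{Comparing Wick exponentials}\label{seccomp}

Let $D\subset\bbR^d$ be compact and let $g:D\to\bbC$ be deterministic, bounded and measurable.
Let $Y,Z$ be continuous complex fields on $D$ such that
$\mathbf Y=(\mathbf Y_j)_{j=1}^4:=(\Re Y,\Im Y,\Re Z,\Im Z)$ is centered Gaussian. Set
$W:=Z-Y$ and
\begin{gather*}
\Delta:=\int_Dg\,\big(\cE(Z)-\cE(Y)\big)\dd x,\qquad
\Gamma(x,y):=\sum_{j=1}^4\big|\bbE[W(x)\mathbf Y_j(y)]\big|,\\
\nu(\mathrm dx):=|g|\,\big(|\cE(Y)|+|\cE(Z)|\big)\dd x,\qquad \Lambda:=\nu(D).
\end{gather*}
In our application the second moment of $\Delta$ is of no use. We damp it by the factor
$e^{-\Lambda}$, which takes the place of a barrier event and has the advantage of being smooth.

\begin{proposition}\label{compare}
We have
\begin{equation}\label{ibpbound}
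\bbE\big[|\Delta|^2e^{-\Lambda}\big]\le e^{\|\Gamma\|_\infty/8}\,
\bbE\Big[(1+\Lambda)e^{-\Lambda}\iint\Gamma(x,y)\,\nu(\mathrm dx)\nu(\mathrm dy)\Big].
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi$ be a centered real variable, jointly Gaussian with $\mathbf Y$. Gaussian integration
by parts reads $\bbE[\xi F(\mathbf Y)]=\bbE[\partial_\xi F(\mathbf Y)]$, where $\partial_\xi$ is
the derivative in the direction $\bbE[\xi\mathbf Y(\cdot)]\in C(D,\bbR^4)$. The functionals $F$
below are smooth and are bounded, along with their differentials, by
$Ce^{C\|\mathbf Y\|_\infty}$. By Fernique's theorem, this justifies the formula and the
exchanges of integrals and derivatives. We extend $\partial_\xi$ to complex $\xi$ by linearity
and write $\partial_x:=\partial_{W(x)}$.

Let $G:=\overline\Delta e^{-\Lambda}$ and $Y_s:=Y+sW$ for $s\in[0,1]$. We have
\[
\tfrac{\mathrm d}{\mathrm ds}\cE(Y_s(x))=\big(W(x)-\bbE[W(x)Y_s(x)]\big)\cE(Y_s(x))
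=\big(W(x)-\partial_x\big)\cE(Y_s(x)).
\]
Integration by parts thus gives
$\frac{\mathrm d}{\mathrm ds}\bbE[\cE(Y_s(x))G]=\bbE[\cE(Y_s(x))\,\partial_xG]$, and so
\begin{equation}\label{identity}
\bbE\big[|\Delta|^2e^{-\Lambda}\big]=\bbE[\Delta G]
=\int_0^1\bbE\Big[\int_Dg(x)\,\cE(Y_s(x))\,\partial_xG\dd x\Big]\dd s .
\end{equation}
We bound the two factors. From
$\bbE[Y_s^2]=(1-s)\bbE[Y^2]+s\bbE[Z^2]-s(1-s)\bbE[W^2]$ and $|\bbE[W(x)^2]|\le\Gamma(x,x)$ we get
\[
|\cE(Y_s)|\le e^{\|\Gamma\|_\infty/8}|\cE(Y)|^{1-s}|\cE(Z)|^s
\le e^{\|\Gamma\|_\infty/8}\big(|\cE(Y)|+|\cE(Z)|\big).
\]
Next, $\partial_x$ multiplies $\overline{\cE(Z(y))}$ by $\bbE[W(x)\overline{Z(y)}]$ and
$|\cE(Z(y))|$ by $\bbE[W(x)\Re Z(y)]$, and likewise for $Y$. Hence
$|\partial_x\overline\Delta|$ and $|\partial_x\Lambda|$ are both at most
$\int\Gamma(x,y)\nu(\mathrm dy)$. As $|\Delta|\le\Lambda$,
\[
|\partial_xG|\le(1+\Lambda)e^{-\Lambda}\int\Gamma(x,y)\,\nu(\mathrm dy).
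\]
Inserting the last two displays in \eqref{identity} proves \eqref{ibpbound}.
\end{proof}

\begin{cor}\label{micro}
Consider a sequence of triples $(g_n,Y_n,Z_n)$ as above, with $D$ fixed. Assume that
\begin{itemize}
\item[(i)] $\sup_n\|\Gamma_n\|_\infty<\infty$, and $\Gamma_n\to0$ uniformly on
$\{|x-y|\ge\delta\}$ for every $\delta>0$;
\item[(ii)] $\nu_n\le C\mu_{t_n}*\rho_n$, where $t_n\to\infty$ and the $\rho_n$ are probability
measures whose supports shrink to $\{0\}$.
\end{itemize}
Then $\Delta_n\to0$ in probability.
\end{cor}

\begin{proof}
By Theorem \ref{critical}, passing to subsequences, we may assume that $\mu_{t_n}\to M'$ almost
surely. For large $n$ we have $\Lambda_n\le C\mu_{t_n}(D')$, so $(\Lambda_n)$ is almost surely
bounded. Let $F_\delta$ be the compact set $\{(x,y)\in D'\times D':|x-y|\le2\delta\}$. By (i)
and (ii),
\[
\limsup_n\iint\Gamma_n\dd\nu_n\dd\nu_n\le C\limsup_n\mu_{t_n}^{\otimes2}(F_\delta)
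\le C(M')^{\otimes2}(F_\delta).
\]
The right side tends to $0$ with $\delta$, because $M'$ has no atoms. So the variable inside
the expectation on the right of \eqref{ibpbound} tends to $0$ almost surely. It is also at most
$\|\Gamma_n\|_\infty(1+\Lambda_n)\Lambda_n^2e^{-\Lambda_n}\le C$. Hence
$|\Delta_n|^2e^{-\Lambda_n}\to0$ in $L^1$, and the result follows as $(\Lambda_n)$ is bounded.
\end{proof}

\section{Proof of Theorem \ref{thmtwo}}\label{sectwo}

\subsection{Reduction to a statement about the bracket}
In this section $\gamma\in\Pb$, so that $\gamma+\overline\gamma=a$ and $2\alpha^2=d$. Set
\[
N^\gep_t:=\Re M_{t,\gep}/v,\qquad \cZ:=M'(e^{|\gamma|^2L}|f|^2),\qquad D:=\Supp f .
\]
Since $v\to\infty$, \eqref{ltwo} shows that $N^\gep_r\to0$ in $L^2$ for fixed $r$. By Lemma
\ref{clt}, it is enough to prove that
\begin{equation}\label{lln}
\lim_{\gep\to0}\langle N^\gep\rangle_\infty=\cZ\quad\text{in probability}.
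\end{equation}
We write the bracket as an average. Let
$\psi_\gep(t,z):=\sqrt{\pi\hat t/2}\;e^{-|\gamma|^2(K^\star_{t,\gep}(z)+\jj)}$ and
\begin{align*}
U_\gep(t,z)&:=\psi_\gep(t,z)\int m_{t,\gep}(x)\overline{m_{t,\gep}(x+z)}\dd x,\\
V_\gep(t,z)&:=(\gamma/\overline\gamma)\,\psi_\gep(t,z)\int m_{t,\gep}(x)m_{t,\gep}(x+z)\dd x,\\
\Pi_\gep(\mathrm dt,\mathrm dz)&:=\frac{|\gamma|^2Q_{t,\gep}(z)}{2v^2\,\psi_\gep(t,z)}\dd t\dd z .
\end{align*}
By \eqref{AB} and \eqref{realpart}, for every Borel set $I\subset(0,\infty)$,
\begin{equation}\label{average}
\int_I\mathrm d\langle N^\gep\rangle_t=\int_{I\times\bbR^d}\Re(U_\gep+V_\gep)\dd\Pi_\gep .
\end{equation}
The choice of $v$ is explained by the next lemma, which is proved in Appendix \ref{appv}.

\begin{lemma}\label{mass}
The total mass $|\Pi_\gep|$ of $\Pi_\gep$ tends to $1$ as $\gep\to0$.
\end{lemma}

\subsection{Convergence of the integrand}
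For $k\ge2$ consider the window
\[
\cW_{k,\gep}:=\{(t,z)\ :\ \sigma/k\le t\le\sigma+k,\ |z|\le e^{-t}+2\gep\}.
\]

\begin{proposition}\label{integrand}
Fix $k\ge2$. For small $\gep$ we have $|U_\gep|+|V_\gep|\le C_k\,\mu_t(D')$ on $\cW_{k,\gep}$.
Moreover, along any sequence $(\gep,t,z)$ with $\gep\to0$ and $(t,z)\in\cW_{k,\gep}$,
\[
U_\gep(t,z)\to\cZ\quad\text{and}\quad V_\gep(t,z)\to0\quad\text{in probability}.
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $k$. On the window we have $t\to\infty$,
$t-\hat t\le k$ and $|z|+\gep\le Ce^{-t}$. Set
\[
X^0(x):=X_t(x),\qquad X^1(x):=X_{t,\gep}(x),\qquad X^2(x):=X_{t,\gep}(x+z).
\]
Each $X^j$ is the convolution of $X_t$ with a probability measure supported in
$B(0,Ce^{-t})$. In particular $\frac12(X^1+X^2)=X_t*\rho$ for such a measure $\rho$.

\medskip\noindent\emph{Step 1: Domination.}
By Lemma \ref{cov}, $K^\star_{t,\gep}(z)$ and the variances of the $X^j$ on $D'$ are all equal
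to $t+O(1)$. As $\beta^2-\alpha^2-|\gamma|^2=-d$, Jensen's inequality gives, on $D$,
\begin{equation}\label{dom}
\psi_\gep(t,z)\,|m_{t,\gep}(x)m_{t,\gep}(x+z)|\dd x
\le C\sqrt t\,e^{a(X_t*\rho)(x)-dt}\dd x\le C(\mu_t*\rho)(\mathrm dx).
\end{equation}
This proves the first claim.

\medskip\noindent\emph{Step 2: The limit of $U_\gep$.}
Take $Y=aX^0$ and $Z=\gamma X^1+\overline\gamma X^2$. We have
$\cE(\gamma X^1)\cE(\overline\gamma X^2)=e^{|\gamma|^2K_{t,\gep}(x,x+z)}\cE(Z)$, and thus
$U_\gep=\int_Dg\,\cE(Z)\dd x$ with
\[
g(x)=\sqrt{\pi\hat t/2}\;f(x)\overline{f(x+z)}\,e^{|\gamma|^2(K_{0,\gep}(x,x+z)-\jj)} .
\]
By \eqref{defj}, $g/\sqrt{\pi t/2}$ converges uniformly to $e^{|\gamma|^2L}|f|^2$. So
$\int_Dg\,\cE(Y)\dd x\to\cZ$ in probability by Theorem \ref{critical}, and it remains to check
the assumptions of Corollary \ref{micro}.

By \eqref{dom}, (ii) holds with the measure $\frac12(\rho+\delta_0)$. For (i), note that
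$W=\gamma(X^1-X^0)+\overline\gamma(X^2-X^0)$. Therefore
\[
\Gamma(x,y)\le C\sup\big\{|K_t(x',y')-K_t(x,y')|\ :\ |x'-x|\vee|y'-y|\le Ce^{-t}\big\}.
\]
This is bounded, since $K^\star_t$ is $Ce^t$-Lipschitz by \eqref{Q} and $K_0$ is locally
bounded. It tends to $0$ uniformly on $\{|x-y|\ge\delta\}$, since $K_t$ coincides with $K$ at
distances larger than $e^{-t}$ and $K$ is continuous off the diagonal.

\medskip\noindent\emph{Step 3: The limit of $V_\gep$.}
Now take $Z=\gamma(X^1+X^2)$. Then $V_\gep=\int_Dg\,\cE(Z)\dd x$ for another deterministic
function $g$, and $|g\,\cE(Z)|\dd x$ is the left side of \eqref{dom}. We fix $r\ge1$ and remove
the last $r$ scales from the phase, setting
\[
Y:=Z-2i\beta\xi,\qquad \xi:=X_t-X_{t-r}.
\]
The covariance $\bbE[\xi(x)X_t(y)]=\bbE[\xi(x)\xi(y)]=\int_{t-r}^tQ_s(x-y)\dd s$ lies in
$[0,r]$ and vanishes for $|x-y|>e^{r-t}$. This gives (i). By \eqref{Q} it is also at least
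$r-Ce^t|x-y|$, so that at every point
\[
\bbE[(\Im Y)^2]-\bbE[(\Im Z)^2]=4\beta^2r-4\beta^2\,\bbE[\xi(X^1+X^2)]\le-4\beta^2r+C,
\]
with $C$ independent of $r$. As $\Re Y=\Re Z$, it follows that
$|\cE(Y)|\le Ce^{-2\beta^2r}|\cE(Z)|$. Hence (ii) holds by \eqref{dom}, and
\[
|V_\gep|\le|\Delta|+\int_D|g\,\cE(Y)|\dd x\le|\Delta|+Ce^{-2\beta^2r}\mu_t(D').
\]
By Corollary \ref{micro}, $\Delta\to0$ in probability. Since $\mu_t(D')$ is tight and $r$ is
arbitrary, $V_\gep\to0$ in probability.
\end{proof}

\subsection{Proof of \eqref{lln}}
Let $I_k:=(0,\sigma/k)\cup(\sigma+k,\infty)$ and $R_\gep:=|U_\gep-\cZ|+|V_\gep|$. By
\eqref{average} and the support of $Q_{t,\gep}$,
\begin{equation}\label{split}
\big|\langle N^\gep\rangle_\infty-|\Pi_\gep|\cZ\big|\le
\int_{\cW_{k,\gep}}R_\gep\dd\Pi_\gep+\int_{I_k}\mathrm d\langle N^\gep\rangle_t
+\cZ\,\Pi_\gep(I_k\times\bbR^d).
\end{equation}

\subsubsection*{Inside the window}
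Fix $k$. The process $t^{-1/2}\mu_t(D')$ is a positive martingale. By Doob's inequality, the
probability that after time $\sigma/k$ it exceeds $\lambda$ times its value at that time is at
most $1/\lambda$. Now $\mu_{\sigma/k}(D')$ is tight as $\gep\to0$ and $(\sigma+k)/(\sigma/k)$
stays bounded. Hence
\[
\Xi_\gep:=\cZ+C_k\sup_{\sigma/k\le t\le\sigma+k}\mu_t(D')
\]
is tight as well. By Proposition \ref{integrand}, $R_\gep\le\Xi_\gep$ on the window, and for
every $\lambda>0$
\[
\bbE\Big[\ind_{\{\Xi_\gep\le\lambda\}}\int_{\cW_{k,\gep}}R_\gep\dd\Pi_\gep\Big]
\le|\Pi_\gep|\sup_{\cW_{k,\gep}}\bbE[R_\gep\wedge\lambda]\xrightarrow[\gep\to0]{}0 .
\]
So the first term on the right of \eqref{split} tends to $0$ in probability.

\subsubsection*{Outside the window}
Here constants do not depend on $k$, and $\sigma\ge1$. In both cases of \eqref{defv} we have
$\sigma^{1/2}e^{c\sigma/2}+\sigma^{-1/2}e^{c\sigma}\le Cv^2$. Hence
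\[
\int_{I_k}h_\gep\le2(\sigma/k)^{1/2}e^{c\sigma/2}+\sigma^{-1/2}e^{c\sigma-dk}\le Ck^{-1/2}v^2 .
\]
By \eqref{Q} and Lemma \ref{cov}, the time marginal of $\Pi_\gep$ has density at most
$Cv^{-2}h_\gep$. Using this, \eqref{realpart} and Proposition \ref{bracket} with $p=1$, we get
\[
\Pi_\gep(I_k\times\bbR^d)\le Ck^{-1/2},\qquad
\bbE\Big[\Big(\int_{I_k}\mathrm d\langle N^\gep\rangle_t\Big)^{1/2}\Big]\le Ck^{-1/4}.
\]
Let $\gep\to0$ and then $k\to\infty$ in \eqref{split}. Together with Lemma \ref{mass}, this
proves \eqref{lln} and Theorem \ref{thmtwo}. \qed

\begin{rem}\label{sobolev}
The same estimates give convergence in $H^{-u}_{\mathrm{loc}}(\bbR^d)$ for $u>d/2$ (compare
\cite[Appendix B]{Lac}). Indeed \eqref{pathwise} is unchanged when $f$ is multiplied by
$e^{i\xi\cdot x}$. After integration against $(1+|\xi|^2)^{-u}\dd\xi$, it therefore bounds the
derivative of the bracket of the $H^{-u}$-valued martingale $m_{t,\gep}$, and Proposition
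\ref{bracket} applies to that bracket. Now use the Burkholder--Davis--Gundy inequality in
Hilbert space. On $\Pa$, the proof of Theorem \ref{thmone} gives convergence in
$L^p(\Omega;H^{-u})$. On $\Pb$, we get $\bbE\|fM^\gamma_\gep\|_{H^{-u}}\le Cv$ for small $\gep$
and all $u>d/2$, and tightness follows from Rellich's theorem.
\end{rem}

\appendix

\section{Proof of Lemma \ref{mass}}\label{appv}

As in \cite[Appendix A]{Lac}, we recognize a time derivative. Set
\[
\Phi_\gep(t):=e^{|\gamma|^2\jj}\int_{|z|\le3}\big(e^{|\gamma|^2K^\star_{t,\gep}(z)}-1\big)\dd z,
\quad\text{so that}\quad
v^2|\Pi_\gep|=\int_0^\infty(2\pi\hat t\,)^{-1/2}\Phi_\gep'(t)\dd t .
\]
By \eqref{Q} and Lemma \ref{cov}, $0\le\Phi'_\gep(t)\le Ce^{c\hat t-d(t-\hat t)}$, with
$c=|\gamma|^2-d$.

\subsubsection*{The case $c>0$}
Replace $z$ by $\gep z$ in $\Phi_\gep(\infty)$. By \eqref{defj},
$K^\star_{\infty,\gep}(\gep z)+\jj-\sigma$ converges to $\ell_\theta(z)$. By Lemma \ref{cov} it
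is at most $C-\log_+|z|$ for $|\gep z|\le3$. As $|\gamma|^2>d$, dominated convergence gives
\[
\Phi_\gep(\infty)\sim e^{c\sigma}\int e^{|\gamma|^2\ell_\theta(z)}\dd z .
\]
The times $t\le\sigma-\sqrt\sigma$ contribute $O(\sqrt\sigma e^{c(\sigma-\sqrt\sigma)})$ to both
$v^2|\Pi_\gep|$ and $\Phi_\gep(\infty)$, which is negligible. For the other times
$\hat t\sim\sigma$. Thus $v^2|\Pi_\gep|\sim(2\pi\sigma)^{-1/2}\Phi_\gep(\infty)\sim v^2$.

\subsubsection*{The case $c=0$}
Fix $s\in(0,1]$ and $R>4$, and let $t=s\sigma$. On the annulus $Re^{-t}\le|z|\le1/R$, the
quantity $K^\star_{t,\gep}(z)$ is an average of values $K^\star(z')$ with $|z'-z|\le2|z|/R$. By
\eqref{defj}, $|z|^de^{d(K^\star_{t,\gep}(z)+\jj)}$ is therefore uniformly close to $1$ on the
annulus when $R$ is large. The integral of $|z|^{-d}$ over the annulus is
$\Sigma_{d-1}(t-2\log R)$. By Lemma \ref{cov}, the rest of $\Phi_\gep(t)$ is bounded by a
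constant depending on $R$. Letting $\gep\to0$ and then $R\to\infty$, we find
$\Phi_\gep(s\sigma)/\sigma\to\Sigma_{d-1}s$.

The uniformly bounded functions $s\mapsto\Phi'_\gep(s\sigma)$ thus converge to $\Sigma_{d-1}$
weakly-$*$ in $L^\infty(0,1)$. The times $t>\sigma$ contribute $O(\sigma^{-1/2})$, and so
\[
v^2|\Pi_\gep|=\sqrt{\frac\sigma{2\pi}}\int_0^1s^{-1/2}\Phi'_\gep(s\sigma)\dd s+O(\sigma^{-1/2})
\sim\Sigma_{d-1}\sqrt{\frac{2\sigma}\pi}=v^2 .
\]
This completes the proof. \qed

\end{document}
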